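\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}

\title[Free boundary minimal surfaces and Wirtinger's inequality]
{Genus zero free boundary minimal surfaces and Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chodosh--Gianocca that
$\sigma_1=1$ for embedded free boundary minimal surfaces of genus zero in the
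ball. Slicing the surface into circles and completing a square reduces the
theorem to Wirtinger's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth compact connected surface $\Sigma$, properly embedded in the
closed unit ball $\BB^3$, which is minimal and meets $\partial\BB^3$
orthogonally. Write $\eta$ for its outward unit conormal and
$0=\sigma_0<\sigma_1\leq\cdots$ for its Steklov spectrum, that is, the values
of $\sigma$ for which
\[
\Delta f=0\quad\text{in }\Sigma,\qquad
\partial_\eta f=\sigma f\quad\text{on }\partial\Sigma
\]
has a nontrivial solution. This note contains a short proof of the following
result of Chodosh--Gianocca \cite{CG}.

\begin{theorem}\label{thm:main}
Every smooth properly embedded free boundary minimal surface
$\Sigma\subset\BB^3$ of genus zero satisfies $\sigma_1(\Sigma)=1$.
\end{theorem}

Fraser--Schoen \cite[Theorem 6.6]{FS} showed that a free boundary minimal
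annulus with $\sigma_1=1$ is a critical catenoid, so one recovers the
uniqueness theorem of \cite{CG,PZ}:

\begin{corollary}
An embedded free boundary minimal annulus in $\BB^3$ is congruent to the
critical catenoid.
\end{corollary}

\subsection{Related literature}

The equality $\sigma_1=1$ was conjectured, in any genus, by Fraser--Li
\cite{FL}, and was first verified under symmetry hypotheses; see for instance
\cite{McG,KM}. Like \cite{CG,PZ}, we start from the fact that in genus zero
$\Sigma$ is a disk or a radial graph. Kusner--McGrath \cite{KM} deduced this
from the two-piece property of Lima--Menezes \cite{LM}, adapting an argument
in \cite{FS}.

The proof in \cite{CG} transfers the problem to a divergence-free $L^1$ tensor
on $S^2$. The tensor is mollified and expressed through the support function
of a convex body. The required index bound is then a form of Minkowski's
quadratic inequality in $\R^3$, which is proved, following Shenfeld--van Handel
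\cite{SvH}, by spectral analysis of an auxiliary elliptic operator. None of
these steps is needed here.

Closest to our argument is the work of Parise--Zhu \cite{PZ} on annuli. The
stream coordinates $(\alpha,\beta)$ used below, the formula in
Lemma~\ref{lem:form}, and the positivity of $t_\beta$ are theirs in that case
\cite[Sections 4--5]{PZ}. They find an axis missing the annulus, so that these
coordinates identify it with a cylinder. They then differentiate an eigenvalue
equation in $\beta$ and apply a comparison principle. Our contribution is to
replace the spectral argument by an integral identity which only involves
almost every level curve of $\beta$. This allows any axis and any number of
boundary components.

Two classical ideas also enter. Slicing is the traditional way to prove the
Brunn--Minkowski inequality by induction on dimension \cite[Section 7.1]{Sch},
and it is used at the infinitesimal level by Brascamp--Lieb \cite{BL}.
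Lemma~\ref{lem:circle} is a form of Minkowski's inequality in the plane, whose
derivation from Wirtinger's inequality goes back to Blaschke \cite{Bla}.

\subsection{Description of the strategy}

We must show that the form
\[
Q(f,\psi)=\int_\Sigma\langle\nabla f,\nabla\psi\rangle\,dA
-\int_{\partial\Sigma}f\psi\,ds
\]
cannot be negative definite on a two-dimensional space. Write the position
vector as $X=R(\cos\alpha,\sin\alpha,t)$. In genus zero there is a function
$\beta$ with $d\beta=R^2\,{*d\alpha}$. All but finitely many of its level sets
are circles parametrized by $\alpha$, and for $f=Rv$,
\[
Q(f,f)=\iint\bigl(R^4v_\beta^2+v_\alpha^2-v^2\bigr)\,d\alpha\,d\beta .
\]
If $v$ had mean zero on every circle, Wirtinger's inequality would give
$Q(f,f)\geq0$. That is infinitely many conditions on $f$, and we can afford
only one.

The missing freedom comes from the null function $X_3=Rt$. For an arbitrary
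function $c=c(\beta)$, subtracting $Q(X_3,2cf-c^2X_3)=0$ gives
\[
Q(f,f)=\iint\bigl(R^4(v_\beta-ct_\beta)^2+z_\alpha^2-z^2-2c'\rho z\bigr)
\,d\alpha\,d\beta,
\]
where $z=v-ct$, and $\rho=R^4t_\beta$ is positive because $\Sigma$ is a radial
graph. By Wirtinger's inequality, a circle contributes a nonnegative amount as
soon as $z+c'\rho$ has mean zero on it. This requirement is a first order
linear ODE for $c$. Asking its solution to vanish at both ends of an interval
imposes just one linear condition on $f$.

\subsection*{AI disclosure} This note was written by an AI model.

\section{Preliminaries}

Let $X=(X_1,X_2,X_3)$ be the position vector of $\Sigma$, let $\Sigma^\circ$ be
the interior, and abbreviate $Q(f)=Q(f,f)$. The form $Q$ is continuous on
$H^1(\Sigma)$. Our hypotheses on $\Sigma$ give
\begin{equation}\label{eq:fbms}
\Delta X=0\quad\text{in }\Sigma,\qquad
\partial_\eta X=X\quad\text{on }\partial\Sigma .
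\end{equation}
In particular $1$ is a Steklov eigenvalue, so $\sigma_1\leq1$, and Green's
formula yields
\begin{equation}\label{eq:null}
Q(X_i,\psi)=0\qquad\text{for every Lipschitz function }\psi .
\end{equation}

From now on $\Sigma$ has genus zero. When $\partial\Sigma$ is connected,
Nitsche's theorem \cite{Nit} identifies $\Sigma$ with a flat unit disk, for
which $\sigma_1=1$. So we assume that $\partial\Sigma$ is disconnected, and
quote one further result.

\begin{proposition}[{\cite[Corollary 4.2(i)]{KM}}]\label{prop:radial}
An embedded free boundary minimal surface $\Sigma\subset\BB^3$ of genus zero
with at least two boundary components does not contain the origin. Each ray
from the origin meets $\Sigma^\circ$ at most once, and does so transversally.
\end{proposition}

Thus $\Sigma$ meets the $x_3$-axis in a finite set $Z$, possibly empty, and
$U=\Sigma^\circ\setminus Z$ is connected. On $\Sigma\setminus Z$ write
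\[
X=R(\cos\alpha,\sin\alpha,t),\qquad
R>0,\quad \alpha\in S^1=\R/2\pi\mathbb Z,\quad t\in\R .
\]
Since $0\notin\Sigma$, we have $|t|\to\infty$ at $Z$. The pair $(\alpha,t)$
specifies the ray through $X$, so by Proposition~\ref{prop:radial} it maps $U$
diffeomorphically onto an open subset of $S^1\times\R$. We identify $U$ with
this subset and orient $\Sigma$ so that $d\alpha\wedge dt>0$.

\section{Proof of the main theorem}

The one-form $X_1\,{*dX_2}-X_2\,{*dX_1}$ is smooth on $\Sigma$. By
\eqref{eq:fbms}, it is closed and vanishes on vectors tangent to
$\partial\Sigma$. In genus zero the boundary curves generate $H_1(\Sigma)$, so
there is $\beta\in C^\infty(\Sigma)$, constant on each boundary component,
whose differential is this form. Off the axis, $d\beta=R^2\,{*d\alpha}$. Hence
on $U$,
\begin{equation}\label{eq:stream}
\nabla\beta\perp\nabla\alpha,\qquad
|\nabla\beta|=R^2|\nabla\alpha|,\qquad
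d\alpha\wedge d\beta=R^2|\nabla\alpha|^2\,dA>0 .
\end{equation}
So $(\alpha,\beta)$ are local coordinates near every point of $U$. Subscripts
$\alpha,\beta$ will denote partial derivatives in these coordinates. Since
$d\alpha\wedge dt=t_\beta\,d\alpha\wedge d\beta$, we have
\[
\rho:=R^4t_\beta>0\qquad\text{on }U .
\]

The image $J=\beta(U)$ is a bounded open interval. Call $b\in J$
\emph{regular} if it lies outside the finite set $\beta(\partial\Sigma\cup Z)$.
The next lemma says that a regular level set is a single circle. It is a
consequence of the connectedness of $U$, proved in Appendix~\ref{app:levels}.

\begin{lemma}\label{lem:levels}
For regular $b$, the set $\{\beta=b\}$ is the graph $t=\tau_b(\alpha)$ of a
smooth function on $S^1$. Moreover, $\beta-b$ and $t-\tau_b(\alpha)$ have the
same sign throughout $U$.
\end{lemma}

Consequently $(\alpha,\beta)$ maps the union of the regular levels, which has
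full measure in $\Sigma$, diffeomorphically onto
$S^1\times\{\text{regular values}\}$. We write $\oint\cdots d\alpha$ for the
integral over a regular level.

\begin{lemma}\label{lem:form}
Let $f=Rv$ be smooth on $\Sigma$, and let $\psi=Rw$ be Lipschitz on $\Sigma$
and zero near $Z$. Then
\begin{equation}\label{eq:form}
Q(f,\psi)=\int_J\oint
\bigl(R^4v_\beta w_\beta+v_\alpha w_\alpha-vw\bigr)\,d\alpha\,d\beta .
\end{equation}
\end{lemma}

\begin{proof}
With sums over $i=1,2$, we have $\sum X_i^2=R^2$ and
$\sum|\nabla X_i|^2=|\nabla R|^2+R^2|\nabla\alpha|^2$. Therefore
\eqref{eq:null} and the product rule give
\[
Q(f,\psi)=Q(Rv,Rw)-\sum Q(X_i,X_ivw)
=\int_\Sigma R^2\bigl(\langle\nabla v,\nabla w\rangle
-|\nabla\alpha|^2vw\bigr)\,dA .
\]
Now change variables using \eqref{eq:stream}.
\end{proof}

\begin{lemma}\label{lem:circle}
On any regular level, let $z$ be a smooth function and $\lambda$ a constant
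such that $\oint(z+\lambda\rho)\,d\alpha=0$. Then
\[
\oint\bigl(z_\alpha^2-z^2-2\lambda\rho z\bigr)\,d\alpha\geq0 .
\]
\end{lemma}

\begin{proof}
Let $\{\beta=b\}$ be the level, and set $W=X_1+iX_2$. By \eqref{eq:fbms}, the
field $W\nabla X_3-X_3\nabla W$ is divergence-free on $\Sigma$ and tangent to
$\partial\Sigma$. The divergence theorem on $\{\beta\leq b\}$ shows that its
flux through the level vanishes. On $U$ the field equals
$R^2e^{i\alpha}(\nabla t-it\nabla\alpha)$, so by \eqref{eq:stream} this says
\[
\oint\rho\,e^{i\alpha}\,d\alpha=0 .
\]
Viewing $\rho$ as a function of $\alpha$, it follows that the solution
\[
h(\alpha)=\int_0^\alpha\sin(\alpha-s)\,\rho(s)\,ds
\]
of $h''+h=\rho$ is $2\pi$-periodic. As $\rho>0$, the formula shows that
$h\geq0$ on $[-\pi,\pi]$, and hence everywhere. Also
$\oint h\,d\alpha=\oint\rho\,d\alpha$, so $z+\lambda h$ has mean zero.
Wirtinger's inequality and integration by parts give
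\[
0\leq\oint\bigl((z+\lambda h)_\alpha^2-(z+\lambda h)^2\bigr)\,d\alpha
=\oint\bigl(z_\alpha^2-z^2-2\lambda\rho z\bigr)\,d\alpha
-\lambda^2\oint\rho h\,d\alpha .
\]
Since $\rho h\geq0$, the lemma follows.
\end{proof}

\subsection{The index bound}

\begin{proposition}\label{prop:index}
There is no two-dimensional subspace of $C^\infty(\Sigma)$ on which $Q$ is
negative definite.
\end{proposition}

\begin{proof}
Suppose that $E$ is such a subspace. Because $Z$ is finite, the usual
logarithmic cutoff provides smooth functions $\chi_k$ which vanish near $Z$
and satisfy $\chi_kf\to f$ in $H^1(\Sigma)$ for every smooth $f$. Replacing $E$
by $\chi_kE$ for large $k$, we may assume that all $f\in E$ vanish near $Z$.
Then $v=f/R$ is bounded. As $E$ is finite-dimensional, we can choose regular
values $b_0<b_1$ so close to the ends of $J$ that, with $I=[b_0,b_1]$,
\begin{equation}\label{eq:negative}
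Q(f)<-\int_{J\setminus I}\oint v^2\,d\alpha\,d\beta
\qquad\text{for all }f\in E\setminus\{0\} .
\end{equation}
By Lemma~\ref{lem:levels}, $\tau_{b_0}(\alpha)\leq t\leq\tau_{b_1}(\alpha)$ on
$U\cap\{\beta\in I\}$. Thus $t$ is bounded on this set, which therefore stays
away from $Z$.

Given $f\in E$, consider the linear initial value problem on $I$
\begin{equation}\label{eq:ode}
c'\oint\rho\,d\alpha-c\oint t\,d\alpha+\oint v\,d\alpha=0,
\qquad c(b_0)=0 .
\end{equation}
The three integrals are smooth functions of the regular value $b\in I$, and
the last two are bounded. The first is bounded away from zero. Indeed, every
$b\in I$, regular or not, is attained at a point of $U$, and $\rho$ has a
positive lower bound in an $(\alpha,\beta)$-coordinate rectangle about that
point; now use the compactness of $I$. Hence \eqref{eq:ode} has a unique
Lipschitz solution $c$, which is smooth at regular values and depends linearly
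on $f$.

Since $\dim E=2$, we can fix $f\in E\setminus\{0\}$ for which $c(b_1)=0$.
Extend $c$ by zero outside $I$, and write $c$ also for $c\circ\beta$. The
latter is Lipschitz on $\Sigma$ and vanishes near $Z$. Set
\[
z=v-ct,\qquad w=2cv-c^2t .
\]
Then $Rw=2cf-c^2X_3$ is Lipschitz and vanishes near $Z$, and
\begin{align*}
v^2-tw&=z^2,\\
v_\alpha^2-t_\alpha w_\alpha&=z_\alpha^2,\\
v_\beta^2-t_\beta w_\beta&=(v_\beta-ct_\beta)^2-2c't_\beta z .
\end{align*}
By \eqref{eq:null} we have $Q(f)=Q(Rv,Rv)-Q(Rt,Rw)$. Applying
Lemma~\ref{lem:form} to both terms, we find
\begin{equation}\label{eq:square}
Q(f)=\int_J\oint
\Bigl(R^4(v_\beta-ct_\beta)^2+z_\alpha^2-z^2-2c'\rho z\Bigr)\,d\alpha\,d\beta .
\end{equation}
For regular $b\in(b_0,b_1)$, equation \eqref{eq:ode} states that
$\oint(z+c'\rho)\,d\alpha=0$, so the inner integral is nonnegative by
Lemma~\ref{lem:circle}. For $b\notin I$ we have $c=c'=0$, and the integrand is
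at least $-v^2$. Therefore
\[
Q(f)\geq-\int_{J\setminus I}\oint v^2\,d\alpha\,d\beta ,
\]
contradicting \eqref{eq:negative}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We already know that $\sigma_1\leq1$. Let $u$ be an eigenfunction for
$\sigma_1$. Then $\int_{\partial\Sigma}u\,ds=0$, so
\[
Q(1)=-|\partial\Sigma|,\qquad Q(1,u)=0,\qquad
Q(u)=(\sigma_1-1)\int_{\partial\Sigma}u^2\,ds .
\]
If $\sigma_1<1$, then $Q$ is negative definite on the span of $1$ and $u$,
which Proposition~\ref{prop:index} rules out. Hence $\sigma_1=1$.
\end{proof}

\appendix

\section{The level curves}\label{app:levels}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
For regular $b$, the level $\{\beta=b\}$ is a nonempty compact curve in $U$.
Since $\alpha$ is a local coordinate along it, it is a finite cover of $S^1$.
Ordering the points of each fiber by their $t$-coordinate exhibits it as a
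union of graphs of smooth functions $\tau^1<\dots<\tau^k$ on $S^1$. Because
$t_\beta>0$, the function $\beta-b$ is positive just above each graph and
negative just below it.

Suppose that $k\geq2$. As $U$ is connected, it contains a path from the first
graph to the second. Some subarc joins the two graphs and, apart from its
endpoints, lies strictly between them. On the interior of this subarc,
$\beta-b$ passes from positive to negative values without vanishing, which is
impossible. So $k=1$.

Finally, join any point of $U\setminus\{\beta=b\}$ to the graph by a path in
$U$, stopped when it first reaches the graph. Neither $\beta-b$ nor
$t-\tau^1(\alpha)$ vanishes before the end of the path, and their signs agree
near the end. They therefore agree at the starting point.
\end{proof}

\end{document}
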